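\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Conjecture}[Definition]{Conjecture}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Recognizing a projective plane from the weight enumerators of its code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bagchi proved that, for primes $p>2^9$, the complete weight enumerator (c.w.e.) of the $p$-ary code distinguishes $PG(2,\F)$ from any other projective plane of order $p$. We prove this for every prime, and show that for $p\neq13$ the Hamming weight enumerator already suffices. We also prove that, for all large $p$, the c.w.e.\ determines an arbitrary plane of order $p$ up to isomorphism. Hence it determines the number of copies in the plane of every partial linear space, with no bound on the number of lines. This holds for all large orders $n$, prime or not, if codes are taken over $\mathbb{Z}/n\mathbb{Z}$. Along the way we prove Bagchi's spectral gap conjecture for the code of $PG(2,\F)$.
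\end{abstract}

\section{Introduction}

A {\bf partial linear space} is a system of points and lines in which every line has at least two points and two points lie on at most one line. A {\bf projective plane of order} $n\ge2$ is a partial linear space with $n^2+n+1$ points and as many lines, each line having $n+1$ points. We write $x\vee y$ for the line joining two points. The {\bf inclusion number} $i({\cal X},\pi)$ counts the isomorphic copies of a partial linear space ${\cal X}$ in a plane $\pi$, as in \cite{B}. The {\bf field plane} of prime order $p$ is $PG(2,\F)$.

\begin{Conjecture}\label{uniq} (folklore) Every projective plane of prime order is a field plane.
\end{Conjecture}

This is known for $p\le7$, the last of these cases being completed in \cite{H57}. Bagchi \cite{B} proposed to approach the conjecture through the c.w.e.\ of the $p$-ary code of $\pi$. His Theorem 4.2 expresses $i({\cal X},\pi)$ linearly in the coefficients of the c.w.e.\ when ${\cal X}$ has at most $\log_2p$ lines. Taking ${\cal X}$ to be the configuration of Pappus, he deduced in his Theorem 4.5 that the c.w.e.\ characterizes the field plane when $p>2^9$. We know of no later strengthening of either theorem.

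We improve both. Theorem \ref{ham} removes the bound $p>2^9$ and, unless $p=13$, replaces the c.w.e.\ by the Hamming weight enumerator. Theorem \ref{complete} shows that for large orders the c.w.e.\ separates any two non-isomorphic planes. Theorem \ref{linear} extends the linear formula itself beyond $\log_2p$ lines, a bound which was suggested in \cite{B} to be perhaps optimal.

\section{Coding theory}

Let $\pi$ be a plane of order $n$. We identify each line with its indicator function. The {\bf code} $C(\pi)$ is the span of the lines over $\mathbb{Z}/n\mathbb{Z}$, and its members are {\bf words}. The {\bf weight} $|w|$ of a word is the size of its support. Its {\bf type} records how often it takes each value. The {\bf Hamming weight enumerator} lists the number of words of each weight, and the {\bf c.w.e.} lists the number of words of each type.

Put $s(w)=\sum_xw(x)$. The values of a word $w$ on any line add up to $s(w)$, since this holds when $w$ is itself a line. If $n=p$ is prime, then $C(\pi)$ has minimum weight $p+1$, and its dual code is
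\[
C(\pi)^\perp=\{w\in C(\pi):s(w)=0\}.
\]
By the MacWilliams identity, the Hamming weight enumerator of $C(\pi)$ determines that of $C(\pi)^\perp$. See \cite{AK} for these facts. Using scalar multiples, we see that it determines the number of words with any prescribed $|w|$ and $s(w)$.

For the field plane, words of small weight are well studied. Bagchi \cite{B4} classified those of weight below $3p-3$. Sz\H{o}nyi and Weiner \cite{SW} reached $\max(3p+1,4p-22)$ for $p\ge19$, and Adriaensen, Sz\H{o}nyi and Weiner \cite{ASW} reached $5p-36$ for $p\ge53$. The {\bf spectral gap conjecture} \cite[Conjecture 1.3]{B4} says that, for $1\le k\le\sqrt{p-2}$, the numbers $kp+1$ and $(k+1)(p+1-k)$ are consecutive weights of this code. We need these exact gaps, so we prove the conjecture first. We then use the gaps to control the words of a plane about which only the weight enumerator is known.

\section{A series of lemmas}

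\subsection*{Gaps in the field plane}

A {\bf form} is a homogeneous polynomial over $\F$ in three variables. Fix a coordinate vector for each point of $PG(2,\F)$. For a set $S$ of points, let $h_S(j)$ be the dimension of the space of functions on $S$ given by forms of degree $j$, with $h_S(-1)=0$. The first lemma is a bound of the classical Cayley--Bacharach kind (compare \cite{EGH,EP}). We include a proof valid over $\F$.

\begin{Lemma}\label{CB} Let $S\ne\emptyset$, and suppose there are non-zero scalars $c_x$ with $\sum_{x\in S}c_xG(x)=0$ for all forms $G$ of degree $d$. Let $b$ be the least degree of a non-zero form vanishing on $S$. Then
\begin{enumerate}
\item[(a)] $\#S\ge h_S(j)+h_S(d-j)$ for $0\le j\le d+1$;
\item[(b)] if $2b\le d+2$, then $\#S\ge b(d+3-b)$.
\end{enumerate}
\end{Lemma}

\pf The two spaces in (a) are orthogonal for the non-degenerate pairing $\sum c_xf(x)g(x)$. This gives (a).

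For (b), we first note that if $T$ is a set of common zeros of coprime forms $F',G'$ of positive degrees $m,m'$, then $h_T(m+m'-2)=\#T$. Indeed, extend the field and take a linear form $L$ which vanishes at no common zero of $F'$ and $G'$ over the algebraic closure. Modulo $L$, these become coprime binary forms, whose ideal contains all binary forms of degree $j\ge m+m'-1$. So on $T$ every form of such a degree $j$ equals $L$ times a form of degree $j-1$. Hence $h_T(j)=h_T(j-1)$, while $h_T(j)=\#T$ for large $j$.

Let $F\neq0$ of degree $b$ vanish on $S$, and put $e=d+2-b\ge b$. We claim that $F$ divides every form $G$ of degree $e$ vanishing on $S$. If not, $H=\gcd(F,G)$ has degree $g<b$. So $T=\{x\in S:H(x)\ne0\}$ is a non-empty set of common zeros of $F/H$ and $G/H$. By the previous paragraph, some form of degree $d-2g$ is non-zero at exactly one point $x$ of $T$. Multiply it by $H$ and by the $g$th power of a linear form which is non-zero at $x$. The product has degree $d$ and is non-zero at exactly one point of $S$, contrary to the hypothesis. This proves the claim, and (a) gives
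\[
\#S\ge h_S(e)+h_S(b-2)=\binom{e+2}2-\binom{e-b+2}2+\binom b2=b(d+3-b).
\]
\epf

\begin{Lemma}\label{gap} Let $p\ge7$ be prime, let $k\ge1$ and $k^2<p$. If the support $S$ of a word $w$ of $C(PG(2,\F))$ cannot be covered by $k$ lines, then $|w|\ge(k+1)(p+1-k)$. Equality implies $s(w)=0$.
\end{Lemma}

\pf A binary form of degree $p-1$ sums to zero over $\F^2$, hence over the projective line. So ternary forms of degree $p-1$ lie in the dual code, and Lemma \ref{CB} applies with $c_x=w(x)$ and $d=p-1$. Let $F\ne0$ be a form of least degree $b$ vanishing on $S$. Put $q(t)=t(p+2-t)$, and suppose $\#S\le q(k+1)$.

If $b\le(p+1)/2$, then $\#S\ge q(b)$. Otherwise $\#S\ge2h_S(\frac{p-1}2)=q(\frac{p+1}2)$. Since $q$ increases strictly up to $(p+1)/2>k+1$, it follows that $b\le k+1$.

Write $F=GF_1$, with $G$ irreducible over $\F$ of degree $e$, and let $S_G=\{x\in S:F_1(x)\ne0\}$. By the minimality of $b$, this set is non-empty and $e$ is the least degree of a non-zero form vanishing on it. Apply Lemma \ref{CB} to $S_G$, with $c_x=w(x)F_1(x)$ and $d=p-1-b+e$. We get
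\[
\#S_G\ge e(p+2-b)\ge e(p+1-k)>(e-1)p+1,
\]
the last step because $e(k-1)+1\le k^2<p$. By the theorem of Homma and Kim \cite{HK}, a plane curve of degree $e$ over a prime field $\F$, with no linear component over $\F$, has at most $(e-1)p+1$ rational points. So $e=1$.

Thus $F$ defines $b$ lines covering $S$, whence $b=k+1$. Each of them has at least $p+1-k$ points of $S$ lying on none of the others. So $\#S=q(k+1)$ and these lines partition $S$. Summing $w$ over them gives $(k+1)s(w)=s(w)$, so $s(w)=0$. \epf

The bound is attained, by words of the kind studied in \cite{ASW}. Take distinct $c_0,\ldots,c_k\in\F$ and non-zero $\kappa_i$ with $\sum_i\kappa_ic_i^j=0$ for $0\le j<k$. In affine coordinates put
\begin{equation}\label{ex}
w(c_i,y)=\kappa_i\prod_{j=1}^{k-1}(y-j),
\end{equation}
and $w=0$ elsewhere. This function sums to zero on every line, so it is a word. Its weight is $(k+1)(p+1-k)$.

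\subsection*{Words of small weight in an arbitrary plane}

In this subsection $\pi$ has prime order $p\ge11$. A word is {\bf plain} if it is a linear combination of at most three lines. A non-zero plain word takes some non-zero value at least $p-1$ times.

The next two lemmas are essentially known from Moorhouse's work on nets \cite{M1,M2}; see also \cite{G}. We give short proofs.

\begin{Lemma}\label{three} Let $V$ be the space of words supported on three distinct lines $\ell_1,\ell_2,\ell_3$, and let $V_0$ be the span of these lines. If $V\ne V_0$, then the lines have a common point $O$ and $\dim V=4$. Moreover, each $w\in V\setminus V_0$ has $w(O)=s(w)$ and maps each $X_i=\ell_i\setminus\{O\}$ bijectively onto $\F$.
\end{Lemma}

\pf Let $w\in V$. If the lines form a triangle, the sums on the lines through a vertex show that $w$ is constant on the opposite side, away from the vertices. So $w$ differs from a member of $V_0$ at no more than three points. By the minimum weight, $w\in V_0$.

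Now let the lines meet at $O$. A fourth line through $O$ gives $w(O)=s(w)$. If $w$ is constant on each $X_i$, then $w\in V_0$ as before. Otherwise, say $w(z)\ne w(z')$ with $z,z'\in X_3$. Projecting from $z$ and from $z'$, we see that the multiset $w(X_1)$ equals both $s(w)-w(z)-w(X_2)$ and $s(w)-w(z')-w(X_2)$. It is therefore invariant under a non-zero translation. So $w$ is bijective on $X_1$ and $X_2$, and then on $X_3$ by symmetry. Hence $V_0$ is the kernel of the functional $w\mapsto w(z)-w(z')$ on $V$. \epf

Call the triple {\bf cyclic} if $V\neq V_0$, and call the words of $V\setminus V_0$ {\bf standard}. Put $\varepsilon(w)=0$ if $s(w)=0$, and $\varepsilon(w)=1$ otherwise. A standard word is not plain, has weight $3p-3+\varepsilon(w)$, and determines its triple. Each cyclic triple carries $p^3-p^2$ standard words with any given $s(w)$. Those with $s(w)=1$ all have the same type $\tau$: the value $1$ occurs four times and every other non-zero value three times. By (\ref{ex}) with $k=2$, all concurrent triples of the field plane are cyclic.

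\begin{Lemma}\label{cyc} If every triple of lines through a point $O$ is cyclic, then $\pi$ is the field plane.
\end{Lemma}

\pf Fix lines $\ell_1,\ell_2,\ell_3$ through $O$. By Lemma \ref{three}, we may label their points other than $O$ by $\F$, so that the $p^2$ lines missing $O$ meet them in $x$, $y$, $x+y$, with $(x,y)\in\F^2$. Let $\ell_4$ be another line through $O$. As $\{\ell_1,\ell_2,\ell_4\}$ is cyclic, we may label $\ell_4\setminus\{O\}$ so that the line $(x,y)$ meets it in $f(x)+g(y)$, where $f,g$ are permutations of $\F$. As $\{\ell_1,\ell_3,\ell_4\}$ is cyclic, there are permutations $\phi,f',h$ with $\phi(f(x)+g(y))=f'(x)+h(x+y)$. For $y\ne y'$ put
\begin{align*}
N(y,y')&=\#\{x:\phi(f(x)+g(y'))-\phi(f(x)+g(y))=1\}\\
&=\#\{x:h(x+y')-h(x+y)=1\}.
\end{align*}
Let $\theta(y)=y+1$. The two expressions show that $N$ is invariant under the group $\Gamma$ generated by $g^{-1}\theta g$ and $\theta$. Since $\sum_{y'\ne y}N(y,y')=p$ is not divisible by $p-1$, the group $\Gamma$ is not doubly transitive.

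By Burnside's theorem \cite[\S3.5]{DM}, a transitive group of prime degree $p$ which is not doubly transitive has a unique subgroup of order $p$. So $g^{-1}\theta g$ is a power of $\theta$, which means that $g$ is affine. By symmetry $f$ is affine. Thus the lines $(x,y)$ through any point other than $O$ form an affine line of $\F^2$. So the dual of $\pi$ is the completion of the affine plane over $\F$, and the result follows. \epf

\begin{Definition} A plane of prime order $p\ge11$ is a {\bf mimic} if its code has the same Hamming weight enumerator as the code of $PG(2,\F)$. A word is {\bf exceptional} if it is not plain and has weight at most $3p-2$.
\end{Definition}

\begin{Lemma}\label{mimic} Let $\pi$ be a mimic.
\begin{enumerate}
\item[(a)] Every non-plain word has $|w|=3p-3+\varepsilon(w)$ or $|w|\ge4p-8+\varepsilon(w)$.
\item[(b)] If $p\ge17$, every word of weight $5p-15$ has $s(w)=0$.
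\item[(c)] If, for some $s\in\F$, all exceptional words with $s(w)=s$ are standard, then $\pi$ is the field plane.
\end{enumerate}
\end{Lemma}

\pf Any six lines are linearly independent, since each has a point on none of the others. So a plain word has a unique expression by at most three lines with non-zero coefficients. Its weight and sum depend only on these coefficients and on whether the lines are concurrent. The number of plain words with given $|w|$ and $s(w)$ therefore depends only on $p$. By Section 2, $\pi$ and the field plane then have equally many non-plain words with given $|w|$ and $s(w)$.

In the field plane, (a) follows from Lemma \ref{three} and Lemma \ref{gap} with $k=3$. Also (b) follows from Lemma \ref{gap} with $k=4$, since $5p-15>4p+1$. So both hold in $\pi$. In the field plane all exceptional words are standard. Hence under the hypothesis of (c) the two planes have equally many cyclic triples, and Lemma \ref{cyc} applies. \epf

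Let $w$ be an exceptional word of a mimic, with support $S$. Let $\nu_\lambda$ be the number of points where $w=\lambda$. For a line $\ell$, let $k=\#(\ell\cap S)$, and let $m_\lambda$ be the number of points of $\ell$ where $w=\lambda$. We call $\ell$ a {\bf $k$-secant}. The word $w-\lambda\ell$ is not plain, since a combination of four lines with non-zero coefficients has weight at least $4(p-2)>|w|$. Its weight is $|w|+p+1-k-m_\lambda$ and its sum is $s(w)-\lambda$. So Lemma \ref{mimic}(a) gives the following alternatives.
\begin{align}
s(w)=1,\ \lambda\ne1:&\qquad k+m_\lambda=p+1\ \text{ or }\ k+m_\lambda\le6;\label{a1}\\
s(w)=1,\ \lambda=1:&\qquad k+m_1=p+2\ \text{ or }\ k+m_1\le7;\label{a2}\\
s(w)=0,\ \lambda\ne0:&\qquad k+m_\lambda=p\ \text{ or }\ k+m_\lambda\le5.\label{a3}
\end{align}

\begin{Lemma}\label{long} Let $w$ be an exceptional word of a mimic, with $s(w)=1$. If a line $\ell$ has $k\ge7$, then $S$ is covered by $\ell$ and two other lines.
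\end{Lemma}

\pf Call a line {\bf long} if $k\ge7$. On a long line, (\ref{a1}) gives $m_\lambda=m_0$ for all $\lambda\ne1$, and (\ref{a2}) gives $m_1\in\{0,m_0+1\}$. Since $(p-1)m_0+m_1=p+1$, we get $m_0=1$ and $m_1=2$. So a long line has $k=p$, and carries the value $1$ twice and every other value once.

Put $T=S\setminus\ell$, so that $\#T=2p-2$. Let $u,v$ be the points of $\ell$ with value $1$, and let $z$ be one of its other $p-1$ points. On each of the $p$ lines $m\ne\ell$ through $z$, the values on $m\cap T$ add up to $1-w(z)\ne0$. So all these lines meet $T$, and at least two of them meet $T$ just once. If exactly two do, the rest meet $T$ twice.

A point $x$ can be the only point of $T$ on $x\vee z$ only if $w(x)=1-w(z)$, and this holds for at most one $z$. Since $\#T=2(p-1)$, all these bounds are attained. Thus for each $x\in T$, the $p-1$ lines $x\vee z$ contain exactly $p-2$ other points of $T$. It follows that
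\[
\#(T\cap(x\vee u))+\#(T\cap(x\vee v))=p+1.
\]
One of these two lines has at least six points of $T$, as well as $u$ or $v$. So it is long and has $p-1$ points of $T$, and the other line is not long. Hence the long lines $\neq\ell$ through $u$ or $v$ partition $T$ into sets of size $p-1$. There are therefore two of them. \epf

\begin{Lemma}\label{big} Let $w$ be an exceptional word of a mimic, with $s(w)=1$. If $p\ge17$, or if $p=13$ and $w$ has type $\tau$, then $w$ is standard.
\end{Lemma}

\pf Suppose not. By Lemmas \ref{three} and \ref{long}, every line has $k\le6$. For $\lambda\neq0$ we then have $k+m_\lambda\le12<p+1$. So
\begin{equation}\label{short}
k+m_\lambda\le6\quad(\lambda\ne0,1),\qquad k+m_1\le7.
\end{equation}
This rules out $k=6$. Also $k\ge1$, as $s(w)\ne0$.

Let $r_j=r_j(x)$ be the number of $j$-secants through $x\in S$. Counting the lines through $x$ and the $3p-3$ other points of $S$ gives
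\begin{equation}\label{pencil}
4r_1+3r_2+2r_3+r_4=p+7.
\end{equation}
Put $c(x)=4r_1-\frac23r_3-\frac12r_4$. Since $\sum_\ell k=(3p-2)(p+1)$ and $\sum_\ell k(k-1)=(3p-2)(3p-3)$, we have
\begin{equation}\label{total}
\sum_{x\in S}c(x)=\sum_\ell(k-2)(k-5)=(p-4)(p-7).
\end{equation}

Let $A$ be the set of the $\nu=\nu_1$ points with value $1$, and let $B=S\setminus A$. All line sums are $1$. So $r_2=0$ on $A$. At a point $x\in B$ with value $\alpha$, we have $r_1=0$ and $r_2\le\nu_{1-\alpha}$. Hence (\ref{pencil}) gives
\begin{align}
c(x)&\le p+7-\tfrac32(r_3+r_4)&&(x\in A),\label{cA}\\
-c(x)&\ge\tfrac13(2r_3+r_4)\ge\tfrac13(p+7)-\nu_{1-\alpha}&&(x\in B).\label{cB}
\end{align}
If $p=13$ and $w$ has type $\tau$, then (\ref{total}) yields $54\le4\cdot20-33\cdot\frac{11}3$, which is false. So let $p\ge17$.

\medskip
{\bf Claim 1:} $\sum_{x\in A}c(x)\le\nu(p+\frac{29}2)-\frac32\nu^2+12$.

Call a line {\bf heavy} if $k+m_1=7$, that is, if $(k,m_1)=(4,3)$ or $(5,2)$. If two heavy lines $\ell,\ell'$ met outside $S$, then $w-\ell-\ell'$ would have sum $-1$ and weight $(3p-2)+(2p+1)-14=5p-15$, contrary to Lemma \ref{mimic}(b). So any two heavy lines meet in $S$.

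Let $\eta(x)$ be the number of heavy lines through $x$, and put $E=\sum_{x\in A}\eta(x)$. If all heavy lines pass through one point, then $E\le2\nu$. Otherwise each point lies off some heavy line, so $\eta\le5$ everywhere. In that case, if there is a heavy $4$-secant, then $\eta\le4$ off it and $E\le4\nu+3$. If there is none, then there are at most $1+5\cdot4=21$ heavy lines, and $E\le\min(5\nu,42)$. So always $E\le4\nu+8$.

A $3$-secant cannot lie within $A$, as its sum is $1$. With (\ref{short}), this shows that $\nu-1\le r_3+r_4+\eta(x)$ for $x\in A$. Summing (\ref{cA}) over $A$ proves Claim 1.

\medskip
{\bf Claim 2:} $-\sum_{x\in B}c(x)\ge\gamma(\#B-\mu)$, where $\gamma=\frac{p+4}{12}$ and $\mu=\frac{p+10}3$.

First let $x$ have value $\alpha\notin\{0,1,\frac12\}$. By (\ref{short}), the other points of value $\alpha$ lie on $3$-secants or $4$-secants through $x$, at most one on each $4$-secant. So $\nu_\alpha-1\le2r_3+r_4\le-3c(x)$. Adding (\ref{cB}), we get
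\[
-4c(x)\ge4\gamma+\nu_\alpha-\nu_{1-\alpha}.
\]
Over these $\alpha$ we have $\sum\nu_\alpha(\nu_\alpha-\nu_{1-\alpha})=\frac12\sum(\nu_\alpha-\nu_{1-\alpha})^2\ge0$. So these points contribute at least $\gamma(\#B-\nu_{1/2})$ to $-\sum c(x)$.

Next let $x$ have value $\frac12$. A $3$-secant cannot carry this value twice, since its third value would be $0$. So $\nu_{1/2}\le1+r_2+r_4\le\mu-2c(x)$, by (\ref{short}) and (\ref{pencil}). If $\nu_{1/2}\ge\mu$, these points contribute at least $\frac12\nu_{1/2}(\nu_{1/2}-\mu)\ge\gamma(\nu_{1/2}-\mu)$. The last bound also holds if $\nu_{1/2}<\mu$, because $c\le0$ on $B$. This proves Claim 2.

\medskip
Since $\#B=3p-2-\nu$, the two claims and (\ref{total}) give
\[
(p-4)(p-7)+\frac29(p+4)(p-2)-12\le\frac{13p+178}{12}\,\nu-\frac32\nu^2\le\frac{(13p+178)^2}{864}.
\]
That is, $887p^2-13748p-19396\le0$. This is false for $p\ge17$. \epf

For $p=11$ we use the words of the dual code instead.

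\begin{Lemma}\label{eleven} In a mimic of order $11$, every exceptional word $w$ with $s(w)=0$ is standard.
\end{Lemma}

\pf Suppose a line $\ell$ has $k\ge6$. By (\ref{a3}), $m_\lambda=p-k$ for all $\lambda\ne0$. So $k=(p-1)(p-k)$, that is, $k=p-1$. Then $w+\ell$ is exceptional, has sum $1$, and is non-zero at $p$ points of $\ell$. By Lemma \ref{long}, its support is covered by $\ell$ and two other lines. These cover $S$ too, so $w$ is standard.

Otherwise $k+m_\lambda\le10<p$, and so $k+m_\lambda\le5$, for all lines and all $\lambda\ne0$. Thus $k\le4$, and the values on a $4$-secant are distinct. We show that this is impossible. Define an integer valued function $q$ on $\mathbb{F}_{11}^*$, with $q(\rho)=q(\rho^{-1})$, by
\[
\begin{array}{c|cccccc}
\rho&1&2,6&3,4&7,8&5,9&10\\ \hline
q(\rho)&5&2&1&0&-1&1
\end{array}
\]
For $T\subseteq S$, let $Q(T)$ be the sum of $q(w(x)/w(y))$ over the unordered pairs of distinct points $x,y\in T$. The values on a non-empty set $\ell\cap S$ add up to zero. Up to a scalar factor, the possibilities are as follows.
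\[
\begin{array}{c|cccccc}
\text{values}&1,10&1,1,9&1,2,8&1,2,9,10&1,3,8,10&1,2,3,5\\ \hline
Q(\ell\cap S)&1&3&3&4&4&1
\end{array}
\]
Indeed, $\mathbb{F}_{11}^*$ has $\binom{11}3/11-5=10$ zero-sum subsets of size three and $\binom{11}4/11-10=20$ of size four, while the last four entries have orbits of sizes $10,5,5,10$. In every case $Q(\ell\cap S)\le k$. As $\#S=30$, summing over the lines gives $Q(S)\le30\cdot12=360$.

On the other hand, order $\mathbb{F}_{11}^*$ by the powers of $2$. The matrix $(q(\alpha/\beta))$ is then the symmetric circulant with first row $(5,2,1,0,-1,1,-1,0,1,2)$. It has the eigenvalue $10$ on constants. Its other eigenvalues are $5\pm2\sqrt5$, $5$ and $0$, all non-negative. Hence
\[
2Q(S)+5\cdot30=\sum_{\alpha,\beta\ne0}\nu_\alpha\nu_\beta\,q(\alpha/\beta)\ge10\cdot\frac{30^2}{10}=900.
\]
So $Q(S)\ge375$, a contradiction. \epf

\subsection*{Types and small configurations}

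From now on $\pi$ and $\sigma$ are planes of the same order $n$, not necessarily prime. The next lemma replaces the binary weights of \cite[Lemma 3.9]{B} by much smaller ones. Its first step is taken from that proof.

\begin{Lemma}\label{rec} Let $\ell_1,\ldots,\ell_k$ be distinct lines of $\pi$. Let $a_1,\ldots,a_k$ be distinct integers in an interval $[M,2M)$, with $s=\sum a_i<n$. Then every word $w'\in C(\sigma)$ with the type of $w=\sum a_i\ell_i$ equals $\sum a_i\ell_i'$ for a unique tuple of distinct lines $\ell'_i$ of $\sigma$.
\end{Lemma}

\pf Regard $w$ and $w'$ as integer valued, with values in $[0,n-1]$. Both have total sum $s(n+1)$. So the sum of $w'$ on a line $m$ is $s+nc_m$, for an integer $c_m\ge0$. Adding over the lines through a point $x$ gives
\[
s(n+1)+nw'(x)=s(n+1)+n\sum_{m\ni x}c_m.
\]
So $w'=\sum c_mm$ over $\mathbb{Z}$, and $\sum c_m=s$. Fewer than $n$ lines have $c_m>0$, so each has a point on none of the others. Thus each positive $c_m$ is a value of $w'$, hence of $w$, and is at least $M$. Likewise each $a_i$ is a value of $w$, hence of $w'$. Being less than $2M$, it equals a single $c_m$. As the $a_i$ are distinct and have sum $s$, they account for all the positive $c_m$. The line sums of $w'$ determine the $\ell_i'$. \epf

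An {\bf element} of a plane is a point or a line. A {\bf copy} of a set $Z$ of elements is an injection of $Z$ into $\pi$ or into $\sigma$ which sends points to points and lines to lines, and preserves both incidence and non-incidence.

\begin{Lemma}\label{transfer} Suppose every type occurring in $C(\pi)$ occurs in $C(\sigma)$. Then every set $Z$ of $z\le n^{1/3}/9$ elements of $\pi$ has a copy in $\sigma$.
\end{Lemma}

\pf Start with the lines of $Z$. Through each point $x$ of $Z$ add three new lines, the {\bf tags} of $x$. Choose them one at a time, each avoiding the other points of $Z$ and all intersections, other than $x$, of two earlier lines. This excludes at most $4z+\binom{3z}2<n$ lines through $x$. We get lines $\ell_1,\ldots,\ell_K$ with $K\le3z$.

Put $J(y)=\{i:y\in\ell_i\}$. On a tag of $x$, the only point $y$ with $\#J(y)\ge3$ is $x$. For the last line chosen through such a $y$ must be a tag of $y$, so that $y\in Z$.

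By the construction of Erd\H{o}s and Tur\'an \cite{ET}, there are $K$ distinct integers $b_i\in[0,8K^2)$ whose sums in pairs are distinct. Put $M=16K^2$ and $a_i=M+b_i$. Then $\sum a_i<24K^3<n$. By Lemma \ref{rec}, $\sigma$ has distinct lines $\ell_i'$ such that $\sum a_i\ell_i'$ has the type of $\sum a_i\ell_i$.

In either plane, a point $y$ has value $a_i$ exactly when $J(y)=\{i\}$. For $i\ne j$, it has value $a_i+a_j$ exactly when $J(y)=\{i,j\}$. Let $\ell_t$ be a tag of $x$. Counting the points of these two kinds on $\ell_t'$ shows that it has exactly one further point $x'$. The set $J(x')$ consists of $t$ and those $i\neq t$ for which $a_t+a_i$ is not a value. So $J(x')=J(x)$. The maps $x\mapsto x'$ and $\ell_i\mapsto\ell'_i$ give the required copy. \epf

A {\bf frame} consists of four points, no three collinear, and their six joining lines. A {\bf step} adjoins to a set of elements the join of two of its points or the meet of two of its lines. A set $Z$ containing a frame generates a subplane by such steps. If $W$ is obtained from $Z$ by steps, then a copy of $W$ is determined by its restriction to $Z$.

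The next lemma adapts the reachability lemma of Babai and Szemer\'edi \cite{BS}, in the form given for quasigroups in \cite[Lemma 7.9]{CGLW}. All implied constants are absolute.

\begin{Lemma}\label{reach} If $Z$ contains a frame and generates $\pi$, then every element of $\pi$ can be reached from $Z$ in $O(\log^2n)$ steps.
\end{Lemma}

\pf Use the frame to coordinatize $\pi$ by a ternary ring $R$ \cite[Chapter 20]{H}, and identify $r\in R$ with the point $(r,r)$. Then $(R,+)$ is a loop, and each element of $\pi$ has at most two coordinates. Given the frame, $O(1)$ steps lead from an element to its coordinates or back. Also, $O(1)$ steps lead from $a,b\in R$ to $a+b$, or to the solution $z$ of $a+z=b$.

We choose $z_1,z_2,\ldots\in R$ so that the sets $D_0=\{0\}$ and $D_i=D_{i-1}\cup(D_{i-1}+z_i)$ have $\#D_i=2^i$. Given $D_i$, let $E_i=\{z:D_i\cap(D_i+z)\ne\emptyset\}$. Let $F_i$ be the set of elements all of whose coordinates lie in $E_i$. Each member of $D_i$, $E_i$ or $F_i$ is $O(i+1)$ steps from $Z\cup\{z_1,\ldots,z_i\}$.

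If $E_i\ne R$, then $F_i$ is not all of $\pi$. So either $Z\not\subseteq F_i$, or one step leads out of $F_i$. In $O(i+1)$ steps we thus reach a coordinate $z_{i+1}\notin E_i$, and the construction continues. It must stop at some $i\le\log_2n$, and then $F_i$ is all of $\pi$. Adding up the steps gives the result. \epf

The last lemma uses small generating sets, as in Miller's isomorphism test \cite{Mi}, and a halving argument familiar from the study of witness sets \cite{KLRS}.

\begin{Lemma}\label{local} Let $n$ be sufficiently large. Suppose that every set of at most $n^{0.3}$ elements of either of $\pi,\sigma$ has a copy in the other. Then $\pi\cong\sigma$.
\end{Lemma}

\pf Copies are counted in both planes together. Call a set of elements {\bf spanning} if it contains a frame and the image of each of its copies generates the whole plane in which it lies. Images and supersets of spanning sets are spanning.

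\medskip
{\bf Claim 1:} There is a spanning set with $O(n^{1/4}\log^4n)$ elements and at most $N=\exp(O(\log^2n))$ copies.

By Bruck's theorem \cite[Chapter 20]{H}, a proper subplane of a plane of order $t$ has order at most $\sqrt t$. So $\pi$ is generated by a set $B$ of size $O(\log n)$ containing a frame. It has at most $N=2(n^2+n+1)^{\#B}$ copies. Fix a line $\ell\in B$. For each point $x\in\ell$, choose $Z_x\ni x$ obtained from $B$ in $O(\log^2n)$ steps. Let $Q$ be a random subset of $\ell$ of size $q=\lceil n^{1/4}\log^2n\rceil$, and put $Z_Q=\bigcup_{x\in Q}Z_x$. This set has the stated size, and has at most $N$ copies.

Let $\phi$ be a copy of $B$ whose image generates a proper subplane. That subplane has at most $m=\lfloor\sqrt n\rfloor+1$ points on $\phi(\ell)$. Define a function $f$ from $\ell$ to these points as follows. If $\phi$ extends to a copy of $Z_x$, let $f(x)$ be the image of $x$; otherwise choose $f(x)$ arbitrarily. If $\phi$ extends to a copy of $Z_Q$, then $f$ is injective on $Q$. By Maclaurin's inequality, applied to the sizes of the fibres of $f$, this has probability at most
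\[
\frac{\binom mq\left(\frac{n+1}m\right)^q}{\binom{n+1}q}=\prod_{i<q}\frac{1-i/m}{1-i/(n+1)}\le\exp\left(-\binom q2\Big(\frac1m-\frac1{n+1}\Big)\right).
\]
The exponent is of order $\log^4n$, so this is less than $1/N$ for large $n$. Hence for some $Q$ no such $\phi$ extends, and $Z_Q$ is spanning. This proves Claim 1.

\medskip
{\bf Claim 2:} Suppose $\pi\not\cong\sigma$. If $Z$ is spanning and $\#Z\le n^{0.3}$, then some spanning set of size $\#Z+O(\log^2n)$ has at most half as many copies as $Z$.

Let $\psi$ be a copy of $Z$ in the other plane. For each element $e$ of the plane of $Z$, choose $W_e\ni e$ obtained from $Z$ in $O(\log^2n)$ steps. If $\psi$ extended to a copy of $W_e\cup W_f$ for all $e,f$, then these extensions would agree with one another and define an isomorphism of the planes. So there is a set $W$, obtained from $Z$ in $O(\log^2n)$ steps, and a join or meet $e$ of two elements $u,v\in W$, such that $\psi$ extends to $W$ but not to $Z'=W\cup\{e\}$.

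Let $e''$ be the join or meet of $\psi(u)$ and $\psi(v)$, and put $Z''=\psi(W)\cup\{e''\}$. Both $Z'$ and $Z''$ are spanning. A copy $\chi'$ of $Z'$ is determined by the copy $\chi'|_Z$ of $Z$. A copy $\chi''$ of $Z''$ is determined by the copy $\chi''\psi|_Z$ of $Z$. If these two copies of $Z$ were equal, we would have $\chi'=\chi''\psi$ on $W$ and $\chi'(e)=\chi''(e'')$. Then $(\chi'')^{-1}\chi'$ would extend $\psi$ to $Z'$, which is impossible. So $Z'$ and $Z''$ together have at most as many copies as $Z$. This proves Claim 2.

\medskip
If $\pi\not\cong\sigma$, start with the set of Claim 1 and apply Claim 2 a total of $\lfloor\log_2N\rfloor+1$ times. The sizes remain $O(n^{1/4}\log^4n)$, hence below $n^{0.3}$. We reach a set with no copies. This is absurd, since the identity map is a copy. \epf

\section{The main results}

\begin{Theorem}\label{ham} Let $\pi$ be a projective plane of prime order $p$.
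\begin{enumerate}
\item[(a)] If $p\ne13$ and $C(\pi)$ has the same Hamming weight enumerator as $C(PG(2,\F))$, then $\pi\cong PG(2,\F)$.
\item[(b)] The same holds for $p=13$ if, in addition, the two codes have equally many words of the type $\tau$.
\end{enumerate}
In particular, the c.w.e.\ characterizes $PG(2,\F)$ for every prime $p$.
\end{Theorem}

\pf For $p\le7$ there is only one plane of order $p$. For $p\ge11$, $\pi$ is a mimic. If $p=11$, apply Lemma \ref{eleven} and Lemma \ref{mimic}(c) with $s=0$. If $p\ge17$, apply Lemma \ref{big} and Lemma \ref{mimic}(c) with $s=1$.

Let $p=13$. A word of type $\tau$ is exceptional and has sum $1$, so it is standard by Lemma \ref{big}. Hence, in both planes, the number of such words is $p^3-p^2$ times the number of cyclic triples. So every concurrent triple of $\pi$ is cyclic, and Lemma \ref{cyc} applies. \epf

\begin{Theorem}\label{complete} There is an absolute constant $n_0$ with the following property. If $\pi$ and $\sigma$ are projective planes of order $n\ge n_0$, and the same types occur in $C(\pi)$ and $C(\sigma)$, then $\pi\cong\sigma$. In particular, the c.w.e.\ of $C(\pi)$ determines $\pi$, and hence determines $i({\cal X},\pi)$ for every ${\cal X}$.
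\end{Theorem}

\pf For large $n$ we have $n^{0.3}\le n^{1/3}/9$. Apply Lemma \ref{transfer} in both directions, and then Lemma \ref{local}. \epf

Since non-isomorphic planes of equal, arbitrarily large order exist, this theorem has content even if Conjecture \ref{uniq} is true. It does not give a linear formula for $i({\cal X},\pi)$. The next result does, in a range wider than that of \cite[Theorem 4.2]{B} for large orders.

\begin{Theorem}\label{linear} Let ${\cal X}$ be a finite partial linear space with $k\ge2$ lines. Put $r=\lfloor\sqrt{2k}\rfloor$, and suppose $n\ge(r+1)k^{2r+1}$. Then, for planes $\pi$ of order $n$, $i({\cal X},\pi)$ is a rational linear combination of the coefficients of the c.w.e.\ of $C(\pi)$, with multipliers depending only on ${\cal X}$ and $n$. For large $n$ this applies whenever
\[
k\le\Big(\frac{\log n}{6\log\log n}\Big)^2.
\]
\end{Theorem}

\pf For a tuple of distinct lines $\ell_1,\ldots,\ell_k$, call the sets $J(y)=\{i:y\in\ell_i\}$ of size at least two its {\bf blocks}, and call the family of blocks its {\bf pattern}. Each pair of indices lies in exactly one block. The pattern and $n$ determine the number of points $y$ with any given $J(y)$.

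Choose integers $b_1,\ldots,b_k\in[0,k^{2r})$ so that distinct index sets of the same size $t\le r$ have distinct sums. This can be done greedily, since fewer than $k^{2r}$ values are excluded at each stage. Put $M=rk^{2r}$ and $a_i=M+b_i$, so that $\sum a_i<n$. A set of at most $r$ indices is determined, among all index sets, by the sum of its $a_i$. So the type of $\sum a_i\ell_i$ determines the blocks of size at most $r$.

These determine the larger blocks too. Indeed, let two patterns have the same blocks of size at most $r$, and let $J$ be a larger block of the first. Each pair in $J$ lies in a large block of the second. If no single block of the second contains $J$, then its large blocks induce a non-trivial linear space on $J$. Such a space has at least $\#J\ge r+1$ lines \cite{dBE}. But $r+1$ large blocks cover at least $(r+1)+r+\cdots+1>k$ indices. So $J$ lies in a block of the second pattern. By symmetry the patterns coincide.

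Thus, among the patterns $\Pi$ which occur in planes of order $n$, the pattern and the type of $\sum a_i\ell_i$ determine each other. By Lemma \ref{rec}, the number of tuples in $\pi$ with pattern $\Pi$ is a single coefficient $A_\Pi(\pi)$ of the c.w.e. Order the lines of ${\cal X}$. The number of monomorphisms ${\cal X}\to\pi$ sending them to a given tuple is a number $e_\Pi$ depending only on ${\cal X}$, $n$ and the pattern. Each copy of ${\cal X}$ counted by $i({\cal X},\pi)$ arises from $\#{\rm Aut}({\cal X})$ monomorphisms \cite[Lemma 4.1]{B}. Therefore
\[
i({\cal X},\pi)=\frac1{\#{\rm Aut}({\cal X})}\sum_\Pi e_\Pi A_\Pi(\pi).
\]
Finally, in the stated range $\log((r+1)k^{2r+1})\le(\frac{2\sqrt2}3+o(1))\log n$. \epf

\begin{Theorem} The spectral gap conjecture is true.
\end{Theorem}

\pf For $p\le5$ only $k=1$ arises, and this case is due to Chouinard (see \cite{B4}). Let $p\ge7$. Any $k$ lines cover at most $kp+1$ points. So, by Lemma \ref{gap}, no weight lies strictly between $kp+1$ and $(k+1)(p+1-k)$. These two weights are attained by the sum of $k$ concurrent lines and by the word (\ref{ex}). \epf

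\section{Speculations}

We expect Theorem \ref{ham}(a) to hold for $p=13$, but have not proved it. The gap used in Lemma \ref{mimic}(b) opens only at $p=17$, while Lemma \ref{eleven} depends on the scarcity of zero-sum sets in $\mathbb{F}_{11}^*$. By Lemma \ref{mimic}(c) and the first paragraph of the proof of Lemma \ref{eleven}, it would suffice to exclude one kind of word in a plane of order $13$. This is a dual word of weight $36$ with $k+m_\lambda\le5$ for all lines and all $\lambda\ne0$.

The constant $n_0$ of Theorem \ref{complete} is effective, but our proof makes it very large. We suggest that it is not needed.

\begin{Conjecture} For every $n$, a projective plane of order $n$ is determined up to isomorphism by the c.w.e.\ of its code over $\mathbb{Z}/n\mathbb{Z}$.
\end{Conjecture}

We have not settled Conjecture \ref{uniq}, nor Conjecture 5.1 of \cite{B}, which would characterize the field plane by the number of dual words of weight $3p-3$ alone. However, Theorem \ref{ham} gives, for $p\ne13$, the kind of reduction for which the latter was proposed. To prove uniqueness, it is enough to show that all planes of order $p$ have the same Hamming weight enumerator.

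\begin{thebibliography}{99}
\bibitem{ASW} S. Adriaensen, T. Sz\H{o}nyi and Zs. Weiner, Multisets with few special directions and small weight codewords in Desarguesian planes, arXiv:2411.19201.
\bibitem{AK} E. F. Assmus, Jr. and J. D. Key, {\it Designs and their Codes}, Cambridge Univ. Press, 1992.
\bibitem{BS} L. Babai and E. Szemer\'edi, On the complexity of matrix group problems I, Proc. 25th FOCS, 1984.
\bibitem{B} B. Bagchi, A coding theoretic approach to the uniqueness conjecture for projective planes of prime order, arXiv:1801.07038.
\bibitem{B4} B. Bagchi, The fourth smallest Hamming weight in the code of the projective plane over $\mathbb{Z}/p\mathbb{Z}$, arXiv:1712.07391.
\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, On a combinatorial problem, Indag. Math. 10 (1948).
\bibitem{CGLW} N. A. Collins, J. A. Grochow, M. Levet and A. Wei{\ss}, On the constant-depth circuit complexity of generating quasigroups, arXiv:2402.00133.
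\bibitem{DM} J. D. Dixon and B. Mortimer, {\it Permutation Groups}, Springer, 1996.
\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, Cayley--Bacharach theorems and conjectures, Bull. Amer. Math. Soc. 33 (1996).
\bibitem{EP} Ph. Ellia and Ch. Peskine, Groupes de points de $\mathbb{P}^2$: caract\`ere et position uniforme, Lecture Notes in Math. 1417, Springer, 1990.
\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, J. London Math. Soc. 16 (1941).
\bibitem{G} A. M. Gleason, Finite Fano planes, Amer. J. Math. 78 (1956).
\bibitem{H57} M. Hall, Jr., Uniqueness of the projective plane with 57 points, Proc. Amer. Math. Soc. 4 (1953); correction, ibid. 5 (1954).
\bibitem{H} M. Hall, Jr., {\it The Theory of Groups}, Macmillan, 1959.
\bibitem{HK} M. Homma and S. J. Kim, Sziklai's conjecture on the number of points of a plane curve over a finite field III, Finite Fields Appl. 16 (2010).
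\bibitem{KLRS} E. Kushilevitz, N. Linial, Y. Rabinovich and M. Saks, Witness sets for families of binary vectors, J. Combin. Theory Ser. A 73 (1996).
\bibitem{Mi} G. L. Miller, On the $n^{\log n}$ isomorphism technique, Proc. 10th STOC, 1978.
\bibitem{M1} G. E. Moorhouse, Bruck nets, codes, and characters of loops, Des. Codes Cryptogr. 1 (1991).
\bibitem{M2} G. E. Moorhouse, Ranks of nets, Quasigroups Related Systems 14 (2006).
\bibitem{SW} T. Sz\H{o}nyi and Zs. Weiner, Stability of $k$ mod $p$ multisets and small weight codewords of the code generated by the lines of $PG(2,q)$, arXiv:1901.09649.
\end{thebibliography}

\end{document}
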